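# Quantum symmetries of the curve graph and of the pants graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum isomorphism between two graphs is a matrix of Hilbert space projections satisfying the relations that define the matrix of a graph isomorphism. Call a graph quantum rigid if every quantum isomorphism from it to any graph has commuting entries. We prove that the curve graph of every orientable surface of complexity at least two, of finite or infinite type, is quantum rigid. The same holds for the pants graph of a surface of finite type. It follows that the theorems of Ivanov and of Margalit on the automorphisms of these graphs remain true for quantum automorphisms, and that a graph which is quantum isomorphic to one of them is isomorphic to it.

*Mathematics Subject Classifications:* Primary 57K20; Secondary 46L67, 05C63, 20F65.

## 1. Introduction

Surfaces are connected, orientable and without boundary, and may be of infinite type. The surface $S_{g,n}$ of genus $g$ with $n$ punctures has *complexity* $\xi=3g-3+n$, and a surface of infinite type has complexity $\xi=\infty$. The *curve graph* $\mathcal C(S)$ records disjointness of simple closed curves on $S$. For $S$ of finite type, the *pants graph* $\mathcal P(S)$ records elementary moves between pants decompositions.

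Let $X$ and $Y$ be simple graphs, with adjacency written $\sim$. A *quantum isomorphism* $u:X\to Y$ is a family $(u_{xa})_{x\in X,\,a\in Y}$ of orthogonal projections on a Hilbert space $H\neq0$ such that
$$
\sum_{a\in Y}u_{xa}=1,\qquad \sum_{x\in X}u_{xa}=1
$$
in the strong operator topology, and
$$
u_{xa}u_{yb}\neq0\quad\Longrightarrow\quad(x\sim y\iff a\sim b).
$$
If $Y=X$, it is a *quantum automorphism*. When $\dim H=1$ these are the usual notions. We call $u$ *classical* if its entries commute, and we call $X$ *quantum rigid* if every quantum isomorphism from $X$ to any graph is classical.

For finite graphs the theory goes back to Wang [Wa], Bichon [Bi] and Banica [Ba]. There are quantum isomorphic graphs which are not isomorphic [AMR], and graphs with trivial automorphism group which have non-classical quantum automorphisms [DRS]. So knowing the automorphisms of a graph does not decide whether it is quantum rigid.

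Voigt [Vo] extended quantum automorphisms to arbitrary graphs, and raised the problem of deciding which infinite graphs have non-classical ones. The infinite line and the Johnson graph $J(\infty,2)$ have none [Vo], and neither does the Rado graph [Is]. Rollier and Vaes [RV] developed a structure theory for connected locally finite graphs. It does not apply to curve graphs or pants graphs, which are locally infinite.

On the topological side, the automorphisms of $\mathcal C(S)$ are induced by homeomorphisms, apart from a few small cases. This is due to Ivanov [Iv1], Korkmaz [Ko] and Luo [Lu] in finite type, and to [HMV] and [BDR] in infinite type. Margalit [Ma] proved the same for $\mathcal P(S)$. Ivanov's metaconjecture [Iv2] predicts that any sufficiently rich object attached to $S$ has only mapping classes as symmetries, and [BM] confirms this for a large class of complexes. These results concern $\dim H=1$. We know of no earlier work on the quantum symmetries of these graphs.

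We prove that **$\mathcal C(S)$ is quantum rigid whenever $2\le\xi(S)\le\infty$** (Theorem 5.3), and that **$\mathcal P(S)$ is quantum rigid whenever $1\le\xi(S)<\infty$** (Theorem 6.2). No assumption is made on the Hilbert space or on the target graph. The first step is to encode the failure of commutation by a summable function on the set of curves. Dehn twists then supply enough linear relations to force this function to vanish.

Section 2 fixes the terminology and gives examples. Section 3 contains the operator arguments, which apply to arbitrary graphs, and Section 4 contains the topological ones. The curve graph is treated in Section 5 and the pants graph in Section 6.

## 2. Terminology and examples

Sets of vertices are regarded as induced subgraphs. The *link* $\operatorname{lk}(\sigma)$ of a set $\sigma$ of vertices is the set of vertices adjacent to every element of $\sigma$.

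A *curve* of $S$ is the isotopy class of an unoriented simple closed curve which bounds neither a disk nor a once-punctured disk. Let $i(x,y)$ be the geometric intersection number. We say that $x$ *crosses* $y$ if $i(x,y)>0$, and that $x$ *misses* $y$ otherwise. In particular, a curve misses itself. The vertices of $\mathcal C(S)$ are the curves, and two curves are adjacent if they are distinct and miss each other.

A *multicurve* is a finite clique $\sigma$ of $\mathcal C(S)$, possibly empty. Its link is the join of the graphs $\mathcal C(V)$, where $V$ ranges over the components of $S\setminus\sigma$.

The *Farey graph* has vertex set $\mathbf Q\cup\{1/0\}$, with $p/q\sim r/s$ if $|ps-qr|=1$. If $V$ is $S_{1,1}$ or $S_{0,4}$, then $\mathcal C(V)$ has no edges. Joining the curves with intersection number $1$ or $2$, respectively, gives the Farey graph.

Let $1\le\xi(S)<\infty$. A *pants decomposition* is a multicurve with $\xi(S)$ elements. These are the vertices of $\mathcal P(S)$. If $\tau$ is a multicurve with $\xi(S)-1$ elements, then $\operatorname{lk}(\tau)=\mathcal C(V)$ for a component $V$ of complexity one. The edges of $\mathcal P(S)$ join $\tau\cup\{x\}$ to $\tau\cup\{y\}$ when $x,y$ are adjacent in the Farey graph of $V$. Thus the decompositions containing $\tau$ form a Farey graph $F_\tau$.

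**Example 1.** Suppose that $H$ is an orthogonal sum of subspaces indexed by the isomorphisms $f:X\to Y$, with projections $p_f$. Then $u_{xa}=\sum_{f(x)=a}p_f$ is a classical quantum isomorphism. We call it a *direct sum of isomorphisms*.

**Example 2** (see [Sc2], [Vo]). Let $f,g$ be non-trivial automorphisms of $X$ with disjoint supports, and let $p,q$ be non-commuting projections. Put
$$
u_{xy}=\begin{cases}
\delta_{f(x),y}\,p+\delta_{x,y}(1-p)&\text{if } f(x)\ne x,\\
\delta_{g(x),y}\,q+\delta_{x,y}(1-q)&\text{if } g(x)\ne x,\\
\delta_{x,y}&\text{otherwise.}
\end{cases}
$$
This is a non-classical quantum automorphism. Hence $\mathcal C(S)$ is not quantum rigid when $\xi(S)=1$. Neither is the link of a curve which cuts a surface into two pieces of positive complexity. So quantum rigidity does not pass to links.

Example 1 has the following converse.

**Lemma 2.1.** *Let $u:X\to Y$ be classical, with $X$ countable. Then $Y$ is isomorphic to $X$. If $\operatorname{Aut}(X)$ is countable, then $u$ is a direct sum of isomorphisms.*

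**Proof.** Take a unit vector $v\in H$. For each $x$, only countably many $a$ satisfy $u_{xa}v\neq0$, and every $a$ does so for some $x$. So $Y$ is countable. By Kolmogorov's theorem there is a probability measure $\mu$ on $Y^X$ with
$$
\mu\{f: f(x_1)=a_1,\dots,f(x_k)=a_k\}=\|u_{x_1a_1}\cdots u_{x_ka_k}v\|^2 .
$$
The defining relations show that almost every $f$ is bijective and preserves adjacency and non-adjacency.

For an isomorphism $f$, let $p_f$ be the infimum of the projections $u_{x,f(x)}$. Then $\|p_fv\|^2=\mu\{f\}$. If there are only countably many isomorphisms, these numbers sum to $1$ for every unit vector $v$. Hence $\sum_fp_f=1$. $\square$

## 3. Commutation criteria

Fix a quantum isomorphism $u:X\to Y$. The projections in any one row or column are pairwise orthogonal, because they sum to $1$. For $T\subset X$, let $\mathcal A(T)$ be the von Neumann algebra generated by the $u_{xa}$ with $x\in T$ and $a\in Y$. We say that $x$ and $y$ *commute* if the abelian algebras $\mathcal A(x)$ and $\mathcal A(y)$ commute.

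A binary relation $R$ on $X$ is *preserved* if there is a relation $R'$ on $Y$ such that
$$
u_{xa}u_{yb}\ne0\quad\Longrightarrow\quad(xRy\iff aR'b).
$$
Equality and adjacency are preserved. For any $a,b$, some product $u_{xa}u_{yb}$ is non-zero. So $R'$ is unique, and it is symmetric or irreflexive if $R$ is. We write $R(x)=\{y:xRy\}$. For finite graphs, such relations belong to the theory of quantum orbitals [LMR].

**Lemma 3.1.** *(i) Complements, intersections and compositions of preserved relations are preserved.*

*(ii) If $R$ is preserved, then for all $x\in X$ and $b\in Y$,*
$$
\sum_{y\in R(x)}u_{yb}=\sum_{a:\,aR'b}u_{xa}.\tag{1}
$$

*(iii) If $R_1,\dots,R_k$ are preserved and $R_1(x_1)\cap\dots\cap R_k(x_k)=\{y\}$, then $\mathcal A(y)\subset\mathcal A(\{x_1,\dots,x_k\})$.*

**Proof.** (i) Only composition needs an argument. Suppose that $xR_1y$ and $yR_2z$, and that no $b$ satisfies both $aR_1'b$ and $bR_2'c$. Then
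$$
u_{xa}u_{zc}=\sum_b u_{xa}u_{yb}u_{zc}=0 .
$$
The converse implication follows by exchanging $X$ and $Y$.

(ii) Let $p$ and $q$ be the left and right sides of (1). By the definition of $R'$, we have $q(1-p)=0=(1-q)p$. Hence $p=q$.

(iii) The projection $u_{yb}$ is the product over $j$ of the projections $\sum_{z\in R_j(x_j)}u_{zb}$. By (1), the $j$-th factor lies in $\mathcal A(x_j)$. $\square$

In the situation of (iii), we say that $x_1,\dots,x_k$ *determine* $y$.

For a summable function $\varphi$, put $\varphi(T)=\sum_{y\in T}\varphi(y)$. Consider the following property of $X$.

> $(*)$ Let $x\neq x'$, let $\Omega=\operatorname{lk}(x)\cap\operatorname{lk}(x')$, and let $\varphi\in\ell^1(\Omega)$. Suppose that $\varphi(\Omega)=0$, and that $\varphi(\Omega\cap\operatorname{lk}(z))=0$ for every vertex $z$ adjacent to exactly one of $x,x'$. Then $\varphi=0$.

The next proposition is an $\ell^1$ form of Schmidt's method of eliminating triple products by means of auxiliary vertices [Sc1].

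**Proposition 3.2.** *If $X$ satisfies $(*)$, then $u_{xa}$ and $u_{yb}$ commute whenever $x\sim y$ or $a\sim b$.*

**Proof.** If $x\sim y$ and $a\not\sim b$, their product is zero. So we fix $a\sim b$. Take $x'\ne x$ and $v,v'\in H$, and put
$$
\varphi(y)=\langle u_{yb}u_{xa}v,\;u_{yb}u_{x'a}v'\rangle\qquad(y\in X).
$$
This function is summable by the Cauchy–Schwarz inequality, and it vanishes outside $\Omega$. Its sum is $\langle u_{xa}v,u_{x'a}v'\rangle=0$.

Let $z$ be adjacent to exactly one of $x,x'$. For every $c\in Y$, at least one of $u_{zc}u_{xa}$ and $u_{x'a}u_{zc}$ is zero. By (1),
$$
\varphi(\operatorname{lk}(z))=\sum_{c\sim b}\langle u_{zc}u_{xa}v,\;u_{x'a}v'\rangle=0 .
$$
Property $(*)$ gives $\varphi=0$. Thus $u_{x'a}u_{yb}u_{xa}=0$ for all $y$ and all $x'\ne x$. Summing over $x'$, we get $u_{yb}u_{xa}=u_{xa}u_{yb}u_{xa}$. The right side is self-adjoint, so the two projections commute. $\square$

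We next restrict $u$ to subgraphs. Let $T\subset X$ and $T'\subset Y$, and let $p\neq 0$ be a projection commuting with $\mathcal A(T)$ such that
$$
u_{xa}p\ne0\quad\Longrightarrow\quad(x\in T\iff a\in T').\tag{2}
$$
Then the rows and columns of $(u_{xa}p)_{x\in T,\,a\in T'}$ sum to $p$. So this family is a quantum isomorphism $T\to T'$ on $pH$, which we call a *restriction* of $u$. It preserves the restriction to $T$ of each relation preserved by $u$. If it is classical, then $\mathcal A(T)$ acts commutatively on $pH$.

**Lemma 3.3.** *(i) Suppose that adjacent vertices commute, and let $\sigma=\{s_1,\dots,s_k\}$ be a clique of $X$. The products $p=u_{s_1b_1}\cdots u_{s_kb_k}$ are projections with sum $1$. Each non-zero one gives a restriction $\operatorname{lk}(\sigma)\to\operatorname{lk}(\{b_1,\dots,b_k\})$. In particular, if $\operatorname{lk}(\sigma)$ is quantum rigid, then $\mathcal A(\operatorname{lk}(\sigma))$ is abelian.*

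*(ii) Let $T\subset X$ be quantum rigid. Suppose that every vertex of $T$ is adjacent to every vertex outside $T$, and that for any two vertices of $T$ some vertex is adjacent to neither. Then $\mathcal A(T)$ is abelian.*

**Proof.** (i) The factors of $p$ commute with each other and with $\mathcal A(\operatorname{lk}(\sigma))$. If $u_{xa}p\ne0$, then $u_{xa}u_{s_jb_j}\ne0$ for all $j$. This gives (2).

(ii) Let $R$ be the composition of $\not\sim$ with itself. It is symmetric and preserved, and $R(x)=T$ for all $x\in T$. For $b\in Y$, put
$$
p_b=\sum_{y\in T}u_{yb},\qquad T'_b=\{a:aR'b\}.
$$
If $x\in T$, then $p_b=\sum_{a\in T_b'}u_{xa}$ by (1). So $p_b$ commutes with $\mathcal A(x)$, and $u_{xa}p_b=0$ for $a\notin T'_b$. If $x\notin T$ and $a\in T_b'$, then $u_{xa}u_{yb}=0$ for all $y\in T$, because $xRy$ fails. Thus (2) holds, and $\mathcal A(T)$ acts commutatively on each $p_bH$. These subspaces span a dense subspace of $H$, since $u_{xb}\le p_b$ for $x\in T$. $\square$

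A *strip* in a graph is a finite sequence of triangles in which consecutive triangles share an edge. Write $x\Lambda y$ if $x$ and $y$ are vertices of one strip.

**Proposition 3.4.** *Suppose that in $X$:*

*(a) two distinct vertices have at most two common neighbors;*

*(b) two adjacent vertices have exactly two common neighbors, and these are not adjacent.*

*Then $\Lambda$ is preserved, and $x$ and $y$ commute whenever $x\Lambda y$.*

**Proof.** We first check $(*)$. It is clear if $|\Omega|\le1$, so let $\Omega=\{y_1,y_2\}$. Since $x'\sim y_2$, condition (b) gives a common neighbor $z$ of $x$ and $y_1$ with $z\notin\{x',y_2\}$. Apply (a) to the pairs $x,x'$ and $y_1,y_2$. It shows that $z$ is adjacent to neither $x'$ nor $y_2$. So $\varphi(y_1)=\varphi(\Omega\cap\operatorname{lk}(z))=0$, and then $\varphi(y_2)=0$.

By Proposition 3.2, the vertices of a triangle commute. By (b), they determine the third vertex of any triangle sharing an edge with it. Hence all the vertices of a strip commute.

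The same holds for the transpose of $u$, which is a quantum isomorphism $Y\to X$. Indeed, adjacent vertices of $Y$ commute by Proposition 3.2. Moreover, given $a\sim b$, choose $x,y$ with $p=u_{xa}u_{yb}\ne0$. Summing the entries of the restriction $\operatorname{lk}(\{x,y\})\to\operatorname{lk}(\{a,b\})$ by rows and by columns shows that $a$ and $b$ have exactly two common neighbors. So the preceding argument applies to strips of $Y$.

Now suppose that $u_{xa}u_{yb}\ne0$, and that $x,y$ lie in a strip with vertex set $T$. The rows indexed by $T$ commute and each sums to $1$. So there is a map $f:T\to Y$ with $f(x)=a$, $f(y)=b$ and $\prod_{t\in T}u_{t,f(t)}\ne0$. Such a map is injective and preserves adjacency, so $a\Lambda b$ in $Y$. The converse follows by transposition. $\square$

**Corollary 3.5.** *The Farey graph is quantum rigid.*

**Proof.** The group $\mathrm{SL}_2(\mathbf Z)$ acts transitively on its vertices and on its edges. The common neighbors of $1/0$ and $p/q$ are the integers $n$ with $|p-nq|=1$. This gives (a) and (b). Any two vertices lie in a strip of the Farey tessellation. $\square$

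## 4. Curves and pants decompositions

Let $\sigma$ be a multicurve, and let $V$ be a component of $S\setminus\sigma$ with $\xi(V)\ge1$. A curve *meets* $V$ if it belongs to $\mathcal C(V)$ or crosses a curve of $\sigma$ bounding $V$. The following facts are standard.

**Proposition 4.1.** *(i) If $y$ meets $V$, there is $w\in\mathcal C(V)$ such that every curve missing $y$ and $\sigma$ also misses $w$.*

*(ii) If $y_1$ and $y_2$ meet $V$, some curve of $V$ crosses both.*

**Proof.** (i) If $y\in\mathcal C(V)$, take $w=y$. Otherwise put $y$ in minimal position with $\sigma$. Take an arc of $y\cap V$, and a regular neighborhood of its union with the boundary components of $V$ that it touches. Since $\xi(V)\ge1$, some boundary component $w$ of this neighborhood is a curve of $V$, and it has the required property. This is the subsurface projection of [MM].

(ii) Let $w_1,w_2$ be given by (i). They are curves of a finite type subsurface of $V$. A high power of a pseudo-Anosov map of this subsurface sends $w_1$ to a curve $z$ crossing both. Since $z$ misses $\sigma$, it crosses $y_1$ and $y_2$. $\square$

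Let $T_c$ denote the Dehn twist along $c$. For all curves $c,v,y$ and all $n\ge1$, one has [FM, Proposition 3.4]
$$
\bigl|\,i(T_c^n(v),y)-n\,i(c,v)\,i(c,y)\,\bigr|\le i(v,y).\tag{3}
$$
We apply this to twists which fix a given multicurve. Powers of such twists are also used in [Pa, Proposition 5.1], where they produce infinite orbits of the stabilizer.

**Lemma 4.2.** *Let $w,z_1,\dots,z_k\in\mathcal C(V)$, where each $z_j$ crosses $w$. Let $E$ be a finite set of curves of $S$. There is $z\in\mathcal C(V)$ such that a curve of $E$ misses $z$ if and only if it misses all of $w,z_1,\dots,z_k$.*

**Proof.** Enlarge $E$ so that it contains the $z_j$, and argue by induction on $k$. For $k=0$, take $z=w$.

Let $v$ be a solution for $w,z_1,\dots,z_{k-1}$. The curve $z_k\in E$ crosses $w$, so it crosses $v$. Put $z=T_{z_k}^n(v)$. If $y\in E$ misses $z_k$, then $i(z,y)=i(v,y)$. If $y$ crosses $z_k$, then $i(z,y)>0$ for large $n$, by (3). So any large $n$ gives a solution. $\square$

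We need the following description of complexity two. A *pentagon* is a cycle of length five.

**Proposition 4.3** (Luo [Lu, Lemmas 2.1, 4.2, 4.3 and §4]; see also [Ko]). *(i) The graphs $\mathcal C(S_{1,2})$ and $\mathcal C(S_{0,5})$ are isomorphic.*

*(ii) The graph $\mathcal C(S_{0,5})$ has no triangle, and two distinct vertices have at most one common neighbor.*

*(iii) Two curves of $S_{0,5}$ have intersection number $2$ if and only if they are distinct non-adjacent vertices of a pentagon.* $\square$

Suppose that $2\le\xi(S)<\infty$. A multicurve $\sigma$ has *codimension two* if it has $\xi(S)-2$ elements. Then $S\setminus\sigma$ has either two components of complexity one or one component of complexity two. Accordingly, $\operatorname{lk}(\sigma)$ is complete bipartite or isomorphic to $\mathcal C(S_{0,5})$. Its edges correspond to the pants decompositions containing $\sigma$.

Call a set of edges of a graph *closed* if, whenever it contains three consecutive edges of a cycle of length four or five, it contains all the edges of that cycle.

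Every curve of $S_{0,5}$ surrounds a unique arc, up to isotopy, joining two distinct punctures. Adjacent curves correspond to disjoint arcs with no common endpoint. Arcs with disjoint interiors and exactly one common endpoint give curves with intersection number $2$.

Place the punctures in cyclic order on the equator, indexed by $\mathbf Z/5$. Let $s_j$ be the equatorial arc from $j$ to $j+1$. Let $d_j^+$ and $d_j^-$ be the arcs from $j$ to $j+2$ in the northern and southern hemispheres. The $s_j$ form a pentagon $\Pi$, with $s_j\sim s_{j+2}$. We call the ten edges $\{d_j^\pm,s_{j+3}\}$ the *spokes*. The next lemma is a version for edges of the exhaustions in [AL] and [He].

**Lemma 4.4.** *A closed set $K$ of edges of $\mathcal C(S_{0,5})$ which contains $\Pi$ and one spoke contains all edges.*

**Proof.** For $j\in\mathbf Z/5$ and $\varepsilon=\pm$, consider the pentagon
$$
\Pi_j^\varepsilon=(d_j^\varepsilon,\ s_{j+3},\ s_{j+1},\ s_{j+4},\ d_{j+1}^{-\varepsilon}).
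$$
If $K$ contains the spoke at $d_j^\varepsilon$, then it contains three consecutive edges of $\Pi_j^\varepsilon$. So it contains $\Pi_j^\varepsilon$, and in particular the spoke at $d_{j+1}^{-\varepsilon}$. The permutation $(j,\varepsilon)\mapsto(j+1,-\varepsilon)$ is a cycle of length ten. Hence $K$ contains all ten pentagons $\Pi_j^\varepsilon$.

The half-twist along $s_{j+1}$ and its inverse send $\Pi$ to $\Pi_j^+$ and $\Pi_j^-$, in some order. Let $h$ be either of these two mapping classes. Since $h\Pi\subset K$, the closed set $h^{-1}K$ contains $\Pi$. It also contains $h^{-1}\Pi$, and therefore a spoke. Thus $h^{-1}K$ satisfies the hypothesis of the lemma.

These half-twists generate the mapping class group of $S_{0,5}$. So every translate of $K$ contains $\Pi$. This group acts transitively on edges, and the lemma follows. $\square$

For a pants decomposition $P$, let $\operatorname{St}(P)$ be the set of decompositions which differ from $P$ in at most one curve. A set $\mathcal K$ of pants decompositions is *closed* if, for every $\sigma$ of codimension two, the edges $e$ of $\operatorname{lk}(\sigma)$ with $\sigma\cup e\in\mathcal K$ form a closed set.

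**Proposition 4.5.** *Let $2\le\xi(S)<\infty$. A closed set $\mathcal K$ which contains $\operatorname{St}(P_0)$ for some $P_0$ contains all pants decompositions.*

**Proof.** The pants graph is connected [HT], [HLS]. So it suffices to show that $\operatorname{St}(P)\subset\mathcal K$ and $Q\in\operatorname{St}(P)$ imply $\operatorname{St}(Q)\subset\mathcal K$.

Let $N\in\operatorname{St}(Q)$, and choose $\sigma\subset P\cap Q\cap N$ of codimension two. Let $K$ be the corresponding closed set of edges of $\operatorname{lk}(\sigma)$. It contains every edge which shares a vertex with the edge $P\setminus\sigma$.

If the link is complete bipartite, any other edge lies in a cycle of length four whose remaining edges are in $K$. Otherwise, identify the link with $\mathcal C(S_{0,5})$ so that $P\setminus\sigma=\{s_1,s_3\}$. Then $K$ contains a spoke and three consecutive edges of $\Pi$, hence all of $\Pi$, and Lemma 4.4 applies. In both cases $K$ contains all edges, so $N\in\mathcal K$. $\square$

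## 5. The curve graph

**Proposition 5.1.** *If $2\le\xi(S)\le\infty$, then $\mathcal C(S)$ satisfies $(*)$.*

**Proof.** Let $x,x',\Omega,\varphi$ be as in $(*)$, and fix $y_0\in\Omega$. We show that $\varphi(y_0)=0$.

Let $V$ be the component of $S\setminus x$ containing $y_0$. We may assume that $x'$ meets $V$. Indeed, if it does not, then $x'$ is a curve of another component of $S\setminus x$. In that case $x$ and $y_0$ are curves of the same component of $S\setminus x'$, and we exchange $x$ and $x'$.

By Proposition 4.1(i), there is $w\in\mathcal C(V)$ which misses every curve missing both $x$ and $x'$. In particular, $w$ misses every curve of $\Omega$. Put
$$
Z=\{z\in\mathcal C(V): z\text{ crosses }w\},\qquad
\Omega_z=\{y\in\Omega: y\text{ misses }z\}.
$$
Every $z\in Z$ is adjacent to $x$ and crosses $x'$. So $\Omega_z=\Omega\cap\operatorname{lk}(z)$, and $\varphi(\Omega_z)=0$.

*Claim 1. If $z_1,\dots,z_k\in Z$, then $\varphi(\Omega_{z_1}\cap\dots\cap\Omega_{z_k})=0$.*

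Let $E\subset\Omega$ be finite. Apply Lemma 4.2 to $w,z_1,\dots,z_k$ and the set $E\cup\{w\}$. The resulting curve $z$ crosses $w$, because $z_1$ does. So $z\in Z$. Moreover, $\Omega_z$ and $\bigcap_j\Omega_{z_j}$ have the same intersection with $E$. Therefore
$$
\Bigl|\varphi\Bigl(\bigcap_j\Omega_{z_j}\Bigr)\Bigr|\le\sum_{y\in\Omega\setminus E}|\varphi(y)|.
$$
The right side can be made arbitrarily small, which proves the claim.

*Claim 2. For every $y_1\in\Omega\setminus\{y_0\}$, some $z\in Z$ crosses exactly one of $y_0,y_1$.*

If $y_1\notin\mathcal C(V)$, then $y_1$ misses all curves of $V$. It suffices to take a curve of $V$ crossing $w$ and $y_0$.

Suppose that $y_1\in\mathcal C(V)$. For each $j\in\{0,1\}$ with $y_j\ne w$, let $U_j$ be the component of $V\setminus y_j$ containing $w$. We can choose $j$ so that $y_j\ne w$ and $y_{1-j}$ meets $U_j$. To see this, start with any $j$ such that $y_j\neq w$. If $y_{1-j}$ does not meet $U_j$, then it is a curve of another component of $V\setminus y_j$. Hence $y_{1-j}\ne w$ and $y_j\in\mathcal C(U_{1-j})$, so the index $1-j$ has the required property.

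By Proposition 4.1(ii), some curve $z$ of $U_j$ crosses $w$ and $y_{1-j}$. This curve lies in $Z$ and misses $y_j$. This proves Claim 2.

By Claim 1 and the equality $\varphi(\Omega)=0$, we have $\sum_y\varphi(y)\chi(y)=0$ for every $\chi$ in the unital algebra generated by the indicator functions of the sets $\Omega_z$, $z\in Z$. Let $E\subset\Omega$ be a finite set containing $y_0$. By Claim 2, this algebra contains an indicator function which is $1$ at $y_0$ and $0$ on $E\setminus\{y_0\}$. Hence
$$
|\varphi(y_0)|\le\sum_{y\in\Omega\setminus E}|\varphi(y)|.
$$
Since $E$ is arbitrary, $\varphi(y_0)=0$. $\square$

By Proposition 3.2, adjacent curves therefore commute for every quantum isomorphism defined on $\mathcal C(S)$.

**Proposition 5.2.** *The graph $\mathcal C(S_{0,5})$ is quantum rigid.*

**Proof.** Let $u:\mathcal C(S_{0,5})\to Y$ be a quantum isomorphism. In a graph without triangles, a closed walk of length five is a pentagon. By Proposition 4.3, we thus have $i(x,y)=2$ if and only if $x$ and $y$ are joined both by a walk of length two and by a walk of length three. This relation is preserved, by Lemma 3.1(i).

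Suppose that $i(x,y)=2$, and let $s$ be the common neighbor of $x$ and $y$. The relation $i=2$ makes $\operatorname{lk}(s)$ a Farey graph. So the restrictions of $u$ to $\operatorname{lk}(s)$ given by Lemma 3.3(i) are quantum isomorphisms defined on a Farey graph. They are classical by Corollary 3.5. Hence $x$ and $y$ commute.

Any two of the curves $s_1,\dots,s_5,d_1^+$ are adjacent or have intersection number $2$. So the algebra $\mathcal B=\mathcal A(\{s_1,\dots,s_5,d_1^+\})$ is abelian. Let $K$ be the set of edges $e$ with $\mathcal A(e)\subset\mathcal B$. It contains $\Pi$ and a spoke. By Proposition 4.3(ii), there are no cycles of length four, and a vertex of a pentagon is determined by its two neighbors in the pentagon. Thus $K$ is closed. By Lemma 4.4, all entries of $u$ lie in $\mathcal B$. $\square$

**Theorem 5.3.** *If $2\le\xi(S)\le\infty$, then $\mathcal C(S)$ is quantum rigid.*

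**Proof.** Let $u:\mathcal C(S)\to Y$ be a quantum isomorphism.

Suppose first that $S$ has finite type. Fix a pants decomposition $P_0$, and put
$$
\Gamma=\bigcup_{c\in P_0}\operatorname{lk}(P_0\setminus\{c\}).
$$
This is the set of curves which occur in the decompositions of $\operatorname{St}(P_0)$. We show that $\mathcal A(\Gamma)$ is abelian. It suffices to consider two crossing curves
$$
y\in\operatorname{lk}(P_0\setminus\{c\}),\qquad y'\in\operatorname{lk}(P_0\setminus\{c'\}).
$$

If $c\ne c'$, put $\sigma=P_0\setminus\{c,c'\}$. Its link contains the walk $y\sim c'\sim c\sim y'$. Since $y\not\sim y'$, this link is not complete bipartite.

If $c=c'$, choose a curve $c''\in P_0\setminus\{c\}$ which bounds the component of $S\setminus(P_0\setminus\{c\})$ containing $c$. Put $\sigma=P_0\setminus\{c,c''\}$. Then $c$ and $c''$ lie in the same component of $S\setminus\sigma$, which has complexity two.

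In both cases $y,y'\in\operatorname{lk}(\sigma)$, and $\operatorname{lk}(\sigma)\cong\mathcal C(S_{0,5})$. By Proposition 5.2 and Lemma 3.3(i), $y$ and $y'$ commute.

Now let $\mathcal K$ be the set of pants decompositions $P$ with $\mathcal A(P)\subset\mathcal A(\Gamma)$. It contains $\operatorname{St}(P_0)$. To see that it is closed, let $\sigma$ have codimension two. Three edges of a cycle of length four in $\operatorname{lk}(\sigma)$ already contain all its vertices. Three consecutive edges of a pentagon contain four of its vertices. The fifth is the only curve adjacent to its two neighbors in the pentagon and to all curves of $\sigma$, so these curves determine it. Thus $\mathcal K$ is closed.

By Proposition 4.5, $\mathcal K$ contains all pants decompositions. Every curve belongs to one of them, so all entries of $u$ lie in the abelian algebra $\mathcal A(\Gamma)$.

Suppose now that $S$ has infinite type, and let $x,y$ be curves. By exhausting $S$ with subsurfaces of finite type, we find a multicurve $\sigma$ and a component $W$ of $S\setminus\sigma$ with $2\le\xi(W)<\infty$ and $x,y\in\mathcal C(W)$. By the finite type case and Proposition 4.1(ii), the subgraph $\mathcal C(W)$ of $\operatorname{lk}(\sigma)$ satisfies the hypotheses of Lemma 3.3(ii). So $x$ and $y$ commute for each restriction of $u$ to $\operatorname{lk}(\sigma)$ given by Lemma 3.3(i). Hence they commute for $u$. $\square$

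Lemma 2.1 now gives:

**Corollary 5.4.** *If $\xi(S)\ge2$, every graph which is quantum isomorphic to $\mathcal C(S)$ is isomorphic to $\mathcal C(S)$.* $\square$

A quantum automorphism is *irreducible* if its entries have no common closed invariant subspace other than $0$ and $H$. A classical one is irreducible only if $\dim H=1$. If $\xi(S)\ge2$ and $S\ne S_{1,2}$, every automorphism of $\mathcal C(S)$ is induced by a homeomorphism of $S$ ([Iv1], [Ko], [Lu], [HMV], [BDR]). In finite type these automorphisms form a countable group. We obtain the quantum form of Ivanov's theorem.

**Corollary 5.5.** *Let $\xi(S)\ge2$ and $S\ne S_{1,2}$. Every irreducible quantum automorphism of $\mathcal C(S)$ is one-dimensional and is induced by a homeomorphism of $S$. If $S$ has finite type, every quantum automorphism of $\mathcal C(S)$ is a direct sum of automorphisms induced by homeomorphisms.* $\square$

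In particular, the discrete quantum automorphism group of $\mathcal C(S)$ defined in [Vo] is the ordinary group $\operatorname{Aut}(\mathcal C(S))$. For a closed surface of genus at least three, it is the extended mapping class group.

## 6. The pants graph

In this section $S$ has finite type. When a multicurve $\sigma$ of codimension two is fixed, we write $[ab]$ for the decomposition $\sigma\cup\{a,b\}$.

**Lemma 6.1.** *(i) If $P=\tau\cup\{a\}$ and $Q=\tau\cup\{c\}$ differ in exactly one curve, then $\operatorname{St}(P)\cap\operatorname{St}(Q)=F_\tau$.*

*(ii) If $P=[ab]$ and $Q=[cd]$ differ in exactly two curves, then the elements of $\operatorname{St}(P)\cap\operatorname{St}(Q)$ correspond to the edges of $\operatorname{lk}(\sigma)$ between $\{a,b\}$ and $\{c,d\}$. There are at most two of them.*

**Proof.** Let $N\in\operatorname{St}(P)\cap\operatorname{St}(Q)$.

(i) If $N$ omitted a curve of $\tau$, it would contain both $a$ and $c$, which cross.

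(ii) If $N$ omitted a curve of $\sigma$, it would contain $a,b,c,d$ and the rest of $\sigma$. That makes $\xi(S)+1$ curves, which is impossible. So $N$ consists of $\sigma$, one of $a,b$ and one of $c,d$. Since $\operatorname{lk}(\sigma)$ has no triangle, each of $a,b$ is adjacent to at most one of $c,d$. $\square$

**Theorem 6.2.** *If $1\le\xi(S)<\infty$, then $\mathcal P(S)$ is quantum rigid.*

**Proof.** For $\xi(S)=1$ this is Corollary 3.5. Let $\xi(S)\ge2$, and let $u:\mathcal P(S)\to Y$ be a quantum isomorphism.

Decompositions which differ in three or more curves have no common neighbor. Together with Lemma 6.1 and the properties of the Farey graph, this shows that $\mathcal P(S)$ satisfies the hypotheses of Proposition 3.4. Each edge lies in a unique $F_\tau$, and by Lemma 6.1(i) the triangles containing that edge lie in $F_\tau$ as well. So each strip lies in some $F_\tau$, and
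$$
\Lambda(P)=\operatorname{St}(P)\quad\text{for all }P.
$$
By Proposition 3.4, $\Lambda$ is preserved, and $P$ commutes with every element of $\operatorname{St}(P)$.

Fix $P_0$, and let $\mathcal K$ be the set of vertices of $\mathcal P(S)$ which commute with $P_0$. It contains $\operatorname{St}(P_0)$. It also contains every vertex determined by its elements. We show that it is closed. Fix $\sigma$ of codimension two.

Let $(a,b,c,d)$ be a cycle in $\operatorname{lk}(\sigma)$. By Lemma 6.1(ii),
$$
\bigl(\Lambda([ab])\cap\Lambda([cd])\bigr)\setminus\{[bc]\}=\{[da]\}.
$$
So $[ab],[bc],[cd]$ determine $[da]$.

Let $(a,b,c,d,e)$ be a pentagon in $\operatorname{lk}(\sigma)$. Then $\operatorname{lk}(\sigma)\cong\mathcal C(S_{0,5})$, and $a$ crosses $c$ and $d$. We claim that
$$
\bigl(\Lambda([ab])\setminus\Lambda([bc])\bigr)\cap(\Lambda\circ\Lambda)([cd])=\{[ea]\}.\tag{4}
$$
The decomposition $[ea]$ belongs to the left side, since it is $\Lambda$-related to $[de]$, which is $\Lambda$-related to $[cd]$.

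Conversely, let $N$ belong to the left side. It arises from $[ab]$ by replacing one curve. This curve is not $a$, because $N\notin\Lambda([bc])$. So $N$ contains $a$, and therefore contains neither $c$ nor $d$. The replaced curve is not in $\sigma$, since otherwise $N$ would differ from $[cd]$ in three curves. Thus $N=[ae']$ with $e'\notin\{b,c,d\}$. By Lemma 6.1(ii), $e'$ is adjacent to $c$ or to $d$. In $\operatorname{lk}(\sigma)$, the only common neighbor of $a$ and $c$ is $b$, and the only common neighbor of $a$ and $d$ is $e$. Hence $e'=e$, which proves (4).

So $[ab],[bc],[cd]$ determine $[ea]$, and by symmetry they determine $[de]$. Therefore $\mathcal K$ is closed. By Proposition 4.5, $P_0$ commutes with every vertex. Since $P_0$ was arbitrary, $u$ is classical. $\square$

Margalit's theorem [Ma] states that every automorphism of $\mathcal P(S)$ is induced by a homeomorphism of $S$. With Lemma 2.1, it gives:

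**Corollary 6.3.** *Let $1\le\xi(S)<\infty$. Every graph which is quantum isomorphic to $\mathcal P(S)$ is isomorphic to $\mathcal P(S)$. Every quantum automorphism of $\mathcal P(S)$ is a direct sum of automorphisms induced by homeomorphisms of $S$.* $\square$
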